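# Uniquely $D$-colourable digraphs with large girth: a short explicit construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harutyunyan, Kayll, Mohar and Rafferty proved that for every digraph core $D$ there are uniquely $D$-colourable digraphs of arbitrarily large girth. They also proved that if $D$ is not $C$-colourable, then there are digraphs of arbitrarily large girth that are $D$-colourable but not $C$-colourable. Their proofs, and the later simplification by Kayll and Parsa, are probabilistic. We prove both theorems, and Kayll and Parsa's generalization, by one explicit construction. The proof is short, uses no probability and quotes no outside result. For fixed $D$ and $C$, the order of the digraph is polynomial in the prescribed girth.

## 1. Introduction

We use the definitions of [4]. Digraphs are finite and nonempty, with no loops or parallel arcs; opposite arcs are allowed. A *cycle* is a directed cycle, and the *girth* is the length of a shortest cycle (infinite if there is none).

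A *$C$-colouring* of $D$, or *acyclic homomorphism* from $D$ to $C$, is a map $f:V(D)\to V(C)$ such that

- **(C1)** for every arc $u\to v$ of $D$, either $f(u)=f(v)$ or $f(u)\to f(v)$ in $C$;
- **(C2)** no cycle of $D$ is monochromatic under $f$.

A digraph is *uniquely $C$-colourable* if it has a surjective $C$-colouring and any two of its $C$-colourings differ by an automorphism of $C$. A digraph $D$ is a *core* if it is uniquely $D$-colourable. The main theorems of Harutyunyan, Kayll, Mohar and Rafferty are the following.

**Theorem A** ([4, Theorem 1.2]). *If $D$ is not $C$-colourable, then for every $g$ there is a digraph of girth at least $g$ that is $D$-colourable but not $C$-colourable.*

**Theorem B** ([4, Theorem 1.5]). *If $D$ is a core, then for every $g$ there is a uniquely $D$-colourable digraph of girth at least $g$.*

### Previous proofs

Theorems A and B are digraph analogues of theorems of Zhu [10]. The proofs in [4] follow the deletion method of Erdős [2]. They take a random subdigraph of a blow-up of $D$, count its short cycles and double cycles, and delete an arc from each short cycle. Unwanted colourings are excluded by several further estimates, including applications of Janson's inequalities.

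The simplest proof we know of is due to Kayll and Parsa [6]. Following Nešetřil and Zhu [7], they call $C$ *$D$-pointed* if no two $C$-colourings of $D$ differ at exactly one vertex. They derive both theorems from one statement about pointed digraphs. Their proof retains the random model, the counts of cycles and double cycles, and the deletion step. It also uses two expansion estimates and Chernoff's bound, and it imports the technical Lemma 2.1 of [4].

Constructions were known in special cases. Severino constructed digraphs of large girth and large dichromatic number [8], and uniquely $n$-colourable digraphs of large girth [9]. These are the cases in which the target digraphs are complete. For the analogous statement about ordinary homomorphisms of oriented graphs, Kayll and Morris [5] gave a probabilistic proof and left a construction open.

### What is new

We give an elementary, constructive proof of the following theorem.

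**Theorem 1.** *Let $D$ be a digraph with $d$ vertices, let $k$ and $g$ be positive integers, and put $b=\max\{g,d,3\}$. The digraph $D^*$ defined in Section 2 has $d\,b^{4k^d}$ vertices, girth at least $g$, and a surjective $D$-colouring $\psi$. Moreover, if $C$ has at most $k$ vertices and $\phi$ is a $C$-colouring of $D^*$, then:*

1. *$D$ has a $C$-colouring $f$;*
2. *if $C$ is $D$-pointed, then $f$ can be chosen so that $\phi=f\circ\psi$.*

The existence of a digraph with these colouring and girth properties is the theorem of Kayll and Parsa. The construction, its proof and the bound on its order are, to our knowledge, new.

*Proof of Theorems A and B from Theorem 1.* For Theorem A, take $k=|V(C)|$ and apply part 1.

For Theorem B, take $C=D$ and $k=d$. Every $D$-colouring of the core $D$ differs from the identity by an automorphism, so it is an automorphism. Two permutations cannot differ at exactly one point, so $D$ is $D$-pointed. By part 2, every $D$-colouring of $D^*$ is $f\circ\psi$ for an automorphism $f$. Hence any two differ by an automorphism. ∎

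### Sources of the ideas

The use of a product with a highly chromatic graph to force unique colourability goes back to Greenwell and Lovász [3]; see also Zhu [11]. Increasing arcs inside the fibres of $\psi$ appear in the random model of [4]. The device of changing a colouring at one vertex is used in [4, 6, 7]. Lemma 2(c) below is a finite form of Brown's lemma [1].

The new ingredient is a digraph $G$ on an interval of integers in which a cycle can be slid, one vertex at a time, until it reaches any given vertex. This sliding replaces the probabilistic estimates for uniqueness.

## 2. The construction

Put
$$m=b^2,\qquad N=k^d,\qquad n=b^{4N}.$$

**The digraph $G$** has vertex set $\{1,\dots,n\}$. The *level* of a pair $x<y$ is $\lfloor\log_b(y-x)\rfloor$. The pair carries

- the arc $x\to y$ if its level is $0 \pmod 4$;
- the arc $y\to x$ if its level is $2 \pmod 4$;
- no arc if its level is odd.

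**The digraph $D^*$** has vertex set $V(D)\times V(G)$. It has the arc $(u,x)\to(v,y)$ exactly when $x\to y$ in $G$ and one of the following holds:

- $u\to v$ in $D$;
- $u=v$ and $x<y$.

Finally, put $\psi(u,x)=u$.

We need three properties of $G$. A *scale* is a number $L=b^{4t}$, where $t\ge0$ is an integer. For a scale $L$, an *$L$-chain* is an increasing sequence of vertices of $G$ whose consecutive differences lie in $[L,bL)$.

**Lemma 2.**

(a) *Every cycle of $G$ has more than $b$ arcs.*

(b) *If $w_0,\dots,w_m$ is an $L$-chain, then $w_0\to w_1\to\dots\to w_m\to w_0$ is a cycle of $G$.*

(c) *If the vertices of $G$ are labelled using at most $N$ labels, then for some scale $L$ there is an $L$-chain of $2m+1$ vertices with the same label.*

*Proof.* (a) Take an arc of the cycle with the largest level, say $j$. It covers a distance of at least $b^j$. The arcs of the cycle that point the other way along the number line have level at most $j-2$, so each covers a distance less than $b^{j-1}$. Since the cycle returns to its starting point, there are more than $b$ of them.

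(b) Let $L=b^{4t}$. Consecutive terms form pairs of level $4t$. Since $m=b^2$, we have $b^2L\le w_m-w_0<b^3L$, so the pair $w_0,w_m$ has level $4t+2$.

(c) We show by induction on $t$ that every interval of $b^{4t}$ vertices carrying at most $t$ labels contains such a chain. The case $t=0$ is vacuous, and the case $t=N$ is the assertion.

For $t\ge1$, fix a label that occurs in the interval, and cut the interval into $b^4$ consecutive blocks of $L=b^{4(t-1)}$ vertices. If some block misses the label, apply induction to that block. Otherwise choose a vertex with this label from each of the blocks numbered $1,3,5,\dots,4m+1$. These blocks exist because $4b^2+1\le b^4$. The consecutive differences of the $2m+1$ chosen vertices lie strictly between $L$ and $3L\le bL$. ∎

## 3. Proof of Theorem 1

**Step 1: the girth and the colouring $\psi$.** The second coordinates of a cycle of $D^*$ form a closed walk of the same length in $G$. This walk contains a cycle, so Lemma 2(a) shows that $D^*$ has girth greater than $b\ge g$.

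The map $\psi$ is surjective and satisfies (C1) by construction. It satisfies (C2) because every arc inside a fibre $\psi^{-1}(u)$ increases the second coordinate.

**Step 2: a $C$-colouring of $D$.** Let $\phi$ be a $C$-colouring of $D^*$, where $|V(C)|\le k$. Label each vertex $x$ of $G$ by the map
$$\phi_x:V(D)\to V(C),\qquad \phi_x(u)=\phi(u,x).$$
There are at most $k^d=N$ labels. By Lemma 2(c), there is an $L$-chain
$$x_{-m}<\dots<x_0<\dots<x_m$$
whose terms all have the same label $f$. We check that $f$ is a $C$-colouring of $D$.

An arc $u\to v$ of $D$ gives the arc $(u,x_0)\to(v,x_1)$ of $D^*$, whose ends have colours $f(u)$ and $f(v)$. So $f$ satisfies (C1).

Let $Q$ be a cycle of $D$. By Lemma 2(b), the vertices $x_0,\dots,x_m$ form a cycle of $G$. Moving around both cycles simultaneously gives a closed walk in $D^*$ inside $V(Q)\times\{x_0,\dots,x_m\}$. So $\phi$ is not constant on this set, and hence $f$ is not constant on $Q$. This gives (C2) and proves part 1.

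From now on, assume that $C$ is $D$-pointed. Call a vertex $x$ of $G$ *good* if $\phi_x=f$. Part 2 will follow once we show that every vertex is good.

**Step 3: gaining one good vertex.** *If $z\to y_1\to\dots\to y_m\to z$ is a cycle of $G$, and $y_1<\dots<y_m$ are good, then $z$ is good.*

Fix $v\in V(D)$. Let $f'$ be obtained from $f$ by replacing its value at $v$ with $\phi(v,z)$. Thus
$$\phi(v,z)=f'(v),\qquad \phi(u,y_i)=f'(u)\quad\text{for all }u\ne v\text{ and all }i.$$
We claim that $f'$ is a $C$-colouring of $D$. Only arcs and cycles through $v$ need checking. We lift each of them to an arc or cycle of $D^*$ with the same colours.

An arc $v\to u$ lifts to $(v,z)\to(u,y_1)$, and an arc $u\to v$ lifts to $(u,y_m)\to(v,z)$. This gives (C1).

A cycle $v\to u_1\to\dots\to u_r\to v$ has $1\le r<d\le m$. It lifts to the cycle
$$(v,z)\to(u_1,y_1)\to\dots\to(u_r,y_r)\to(u_r,y_{r+1})\to\dots\to(u_r,y_m)\to(v,z).$$
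The arcs inside the fibre of $u_r$ exist because the $y_i$ increase. The lifted cycle is not monochromatic under $\phi$, so the original cycle is not monochromatic under $f'$. This gives (C2).

Since $C$ is $D$-pointed, $f'=f$. Thus $\phi(v,z)=f(v)$. As $v$ was arbitrary, $z$ is good.

**Step 4: every vertex is good.** Consider $m+1$ consecutive terms of an $L$-chain. By Lemma 2(b) and Step 3, if the first $m$ or the last $m$ of them are good, then all of them are. Sliding this window along the chain shows that *an $L$-chain with $m$ consecutive good terms consists entirely of good vertices.*

Let $z$ be any vertex of $G$. If $z\ge x_0$, then $z-x_{-1}\ge L$. We can therefore go from $x_{-1}$ to $z$ by zero or more steps of length $L$, followed by one step with length in $[L,2L)$. This extends the $m$ good vertices $x_{-m},\dots,x_{-1}$ to an $L$-chain ending at $z$. If $z\le x_0$, we likewise extend $x_1,\dots,x_m$ downwards to an $L$-chain starting at $z$.

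In both cases $z$ is good. Hence $\phi=f\circ\psi$. ∎

This completes the proof of Theorem 1, and with it the proofs of Theorems A and B.

## 4. Complements

**The exact statement of Kayll and Parsa.** Theorem 1 of [6] also asserts that $f$ in part 2 is unique and that the converse of part 1 holds. Uniqueness follows from the surjectivity of $\psi$.

For the converse, note that a colouring maps a cycle, after consecutive repetitions are suppressed, to a closed walk of positive length. So the preimage of an acyclic set under a colouring is acyclic, and therefore colourings compose. In particular, if $f$ is a $C$-colouring of $D$, then $f\circ\psi$ is a $C$-colouring of $D^*$.

**Circular colourings.** For coprime integers $1\le q\le p$, let $C(p,q)$ be the digraph on $\mathbb Z_p$ in which $i\to j$ when $j-i\in\{q,\dots,p-1\}$. Corollary 1.6 of [4] says that there are uniquely circularly $p/q$-colourable digraphs, that is, uniquely $C(p,q)$-colourable digraphs, of arbitrarily large girth. This follows from Theorem B because $C(p,q)$ is a core. For completeness, here is a direct proof of that fact.

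Put $I_i=\{i,\dots,i+q-1\}$. This set is acyclic, since all its arcs go backwards in the displayed order. Conversely, a nonempty acyclic set has a sink $i$ and hence lies in $I_i$, so it has at most $q$ elements.

Let $f$ be a $C(p,q)$-colouring of $C(p,q)$. Each of the $p$ sets $f^{-1}(I_i)$ is acyclic, and their sizes sum to $pq$. So each has size exactly $q$. Comparing $I_i$ with $I_{i+1}$ gives $|f^{-1}(i)|=|f^{-1}(i+q)|$. By coprimality all fibres have the same size, so $f$ is a bijection. It maps the finite arc set injectively into itself, and so it is an automorphism.

**Ordinary homomorphisms.** The arcs inside the fibres were used only to check (C2) in Step 3. If we omit them, $D^*$ becomes the categorical product $D\times G$, and $\psi$ maps arcs to arcs. The same proof, without the checks of (C2), gives Theorem 1 with "colouring" read throughout as "arc-preserving map". The product is an oriented graph, so this supplies the construction asked for by Kayll and Morris [5, Section 5].

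**Size and scope.** For fixed $D$ and $k$, the order of $D^*$ is polynomial in $g$. The estimates in [4, 6] require $s^{\varepsilon}$ to be large, where $s$ is the size of a fibre and $\varepsilon<1/(4g)$. They therefore give digraphs of order at least exponential in $g$. On the other hand, our bound is doubly exponential in $d$, and we have not tried to optimize it.

As in [4, 5, 6], girth here refers to directed cycles. The underlying graph of $D^*$ has short cycles, so the construction does not reprove the undirected theorems of [2, 7, 10].
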